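\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\terms}[1]{\|#1\|}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ldim}{Ldim}

\begin{document}

\title{Dividing sparse polynomials by multilinear polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over an arbitrary field, with $s$ terms and degree at
most $d$ in each variable, where $d$ is fixed. We prove that the quotient of
$f$ by a multilinear divisor has at most $s^{O((\log s)^{1-1/(2d)})}$ terms.
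For $d=3$, every factor of $f$ has at most $s^{O((\log s)^{5/6})}$ terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field and let $f\in K[x_1,\dots,x_n]$ have $s$ terms and degree
at most $d$ in each variable. We want to bound the number of terms of a factor
of $f$, in particular when the cofactor is multilinear and when $d=3$. The
general question is due to von zur Gathen and Kaltofen~\cite{GK}. Their example
$\prod_i (x_i^d-1)$ has a factor with $s^{\log_2 d}$ terms. The \emph{sparsity
conjecture} of Volkovich~\cite{Vol} predicts a bound polynomial in $s$ for
every fixed $d$.

The usual tool is the Newton polytope. If $f=gh$, then the polytope of $f$ is
the Minkowski sum of those of $g$ and $h$, so the polytope of $g$ has at most
$s$ vertices. If $g$ is multilinear, all its terms are vertices and we are
done. The conjecture also holds for $d=2$, see \cite{Vol}. For larger $d$,
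Bhargava, Saraf and Volkovich~\cite{BSV} counted the lattice points in the
polytope and obtained the bound $s^{O(d^2\log n)}$. They also showed that such
a count cannot give more: there are polytopes with $n$ vertices in
$\{0,1,2\}^n$ which contain $n^{\Omega(\log n)}$ lattice points. A factor of a
polynomial with $d=3$ may have degree $2$ in every variable, so this obstacle
is already present for $d=3$.

A second tool is long division. Suppose that $h$ is multilinear. It is then
sparse, and the \emph{cofactor problem} of Bisht and Volkovich~\cite{BV} asks
whether $g=f/h$ is sparse as well. They isolate a term of $h$ by
$O(\log s)$ variables, divide in these variables, and obtain the bound
$s^{O(d\log s)}$. Thus both tools stop at $s^{O(\log s)}$ when $n$ is a power
of $s$. Better bounds are known under further hypotheses. Bisht and
Saxena~\cite{BS} treat symmetric Newton polytopes, and Huang, Cao, Qiu and
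Gao~\cite{HCQG} treat certain factorizations in bounded total degree. Bhargava,
Hu and Shaaban~\cite{BHS} recently improved the symmetric bound to $s^{O(d)}$
and gave examples with $s^{\Omega(d^{1/3}/\log d)}$ terms in characteristic
zero. For the consequences of sparsity bounds for deterministic factoring, see
\cite{BSV} and the work of Chuyoon and Shpilka~\cite{CS}.

We improve the exponent $\log s$ by a power. For fixed $d$ and multilinear $h$
we show that $f/h$ has at most
\[ s^{O((\log s)^{1-1/(2d)})} \]
terms (Theorem~\ref{thm:quotient}). It follows that for $d=3$ every factor of
$f$ has at most
\[ s^{O((\log s)^{5/6})} \]
terms (Corollary~\ref{cor:cubic}). These bounds do not depend on $n$, on the
field or on the coefficients. In characteristic zero we know of no earlier
bound $s^{o(\log s)}$ for either problem that holds without further hypotheses.
Our results fall short of the conjecture: the bounds are not polynomial, and
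for $d\geq 4$ they do not improve on \cite{BSV} for all factors.

The proof is a long division in which the leading term of $h$ is changed from
time to time. It uses three notions from learning theory: Littlestone's
dimension~\cite{Lit}, the reweighting of Littlestone and Warmuth~\cite{LW}, and
a variant of the star number of Hanneke and Yang~\cite{HY}. The main new
ingredient is the rule for changing the leading term, given in
Section~\ref{sec:multilinear}.

\section{Notations}

We fix an integer $d\geq 2$ and put $D:=d-1$. Constants implied by $O(\cdot)$
depend on $d$ only, and logarithms are to base $2$. For a polynomial $f$ we
write $\Supp f\subset\Z^n$ for its set of exponents and $\terms{f}$ for its
number of terms. A polynomial is \emph{multilinear} if it has degree at most
$1$ in each variable. For $\ell\in\Z^n$ we put $|\ell|_1:=\sum_i|\ell_i|$.

We shall study two nonempty sets
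\[ A\subset\{0,1,\dots,D\}^n \qquad\text{and}\qquad S\subset\{0,1\}^n . \]
We put $k:=\log|S|$. We denote by $B$ the set of \emph{unique sums}, that is,
of vectors which can be written in exactly one way as $a+v$ with $a\in A$ and
$v\in S$. If $A=\Supp g$ and $S=\Supp h$, then a unique sum cannot cancel in the
product, so
\begin{equation}\label{eq:unique}
B\subset\Supp(gh).
\end{equation}

Let $\CC\subset\{0,1\}^n$. Its \emph{Littlestone dimension} is defined
recursively. We have $\Ldim\CC\geq0$ if $\CC$ is nonempty, and
$\Ldim\emptyset=-1$. For $e\geq 0$, we have $\Ldim\CC\geq e+1$ if there is a
coordinate $i$ such that both $\{u\in\CC : u_i=0\}$ and $\{u\in\CC : u_i=1\}$
have dimension at least $e$. The sets of dimension $0$ are the singletons.

A \emph{star} in $\CC$ consists of a set $X$ of coordinates, a \emph{centre}
$\xi\in\{0,1\}^X$, and \emph{members} $u^{(i)}\in\CC$ for $i\in X$, such that
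the restriction of $u^{(i)}$ to $X$ differs from $\xi$ exactly at $i$. Its
\emph{size} is $|X|$. The centre need not come from an element of $\CC$. A star
can be restricted to any subset of $X$.

\section{General description}

By \eqref{eq:unique}, it suffices to bound $|A|$ in terms of $|B|$ and $|S|$.
We do this by joining each element of $A$ to $B$ by a path that has a short
description.

\subsection{Walk}

Let $a\in A$ and $v\in S$. We call $a$ the \emph{state} and $v$ the
\emph{pivot}. If $a+v\notin B$, there is an element $u\in S$ with
\[ u\neq v \qquad\text{and}\qquad a+v-u\in A . \]
We call such a $u$ a \emph{reply}. A \emph{move} replaces the state $a$ by
$a+v-u$. Since $v$ and $u$ have entries $0$ and $1$, moves have the following
property.
\begin{equation}\label{eq:move}
\parbox{0.85\textwidth}{A move decreases $|a_i-Dv_i|$ by $1$ if
$u_i\neq v_i$, and leaves $a_i$ unchanged if $u_i=v_i$.}
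\end{equation}
In particular, a sequence of moves with a fixed pivot ends in a state with
$a+v\in B$. The initial state can be recovered from the pivots, the replies and
this element of $B$.

We count these paths with Kraft's inequality, in the following form. Consider a
finite set of words, none of which is a prefix of another. Give every letter a
positive weight, which may depend on the preceding letters. Assume that after
each prefix the weights of the possible next letters add up to at most $1$. If
the weight of a word is the product of the weights of its letters, then the
weights of the words add up to at most $1$. This follows by induction on the
maximal length.

\subsection{Choose the pivot}

We want a pivot for which a reply is either easy to describe or makes a lot of
progress. The first lemma tells when a set of replies is small. Inductions of
this kind are familiar in query learning, compare \cite{CF}.

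\begin{lemma}\label{lem:star}
If a nonempty set $\CC\subset\{0,1\}^n$ contains no star of size $m\geq1$, then
$|\CC|\leq m^{\Ldim\CC}$.
\end{lemma}
\begin{proof}
We use induction on $e:=\Ldim\CC$. The case $e=0$ is clear. Let $e\geq1$. For
every coordinate $i$ we can choose $\xi_i\in\{0,1\}$ such that
$\CC_i:=\{u\in\CC : u_i\neq\xi_i\}$ has dimension at most $e-1$. The sets
$\CC_i$ cover $\CC\setminus\{\xi\}$. Let $X$ be a minimal set of coordinates
such that the $\CC_i$ with $i\in X$ still cover it. By minimality, each of these
$\CC_i$ has an element which lies in none of the others. These elements form a
star, so $|X|\leq m-1$. Hence $|\CC|\leq 1+(m-1)m^{e-1}\leq m^e$.
\end{proof}

We say that $\ell\in\Z^n$ \emph{points to} $v\in S$ if $\ell_i\geq0$ whenever
$v_i=1$, and $\ell_i\leq0$ whenever $v_i=0$. In that case
\[ \langle\ell,v-u\rangle=\sum_i|\ell_i|\,|u_i-v_i| \qquad (u\in S) \]
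is a weighted Hamming distance from $v$ to $u$. The next lemma attaches such a
distance to every pivot.

\begin{lemma}\label{lem:weights}
There are a vector $\ell^*\in\Z^n$, an element $v^*\in S$, a real function
$\psi$ on $S$, and for each $v\in S$ a vector $\ell_v\in\Z^n$ pointing to $v$,
with the following properties. Write $\delta_v(u):=\langle\ell_v,v-u\rangle$.
\begin{enumerate}
\item We have $|\ell^*|_1\leq10k$ and $\psi(v^*)=0$. For all $v\in S$ we have
$|\ell_v-\ell^*|_1\leq\psi(v)$. In particular $\psi\geq0$.
\item Let $v\in S$, and let $\CC\subset S$ be a nonempty set on which
$\delta_v\leq r$. Then $\CC$ contains an element $u$ with
\[ \psi(u)\leq\psi(v)+14r-2\Ldim\CC . \]
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in S$ and $\ell$ pointing to $v$, put
\[ \Phi(v,\ell):=10\log\sum_{y\in S}2^{-\langle\ell,v-y\rangle}\geq0 . \]
Choose a pair $(v^*,\ell^*)$ that minimizes $\Phi(v,\ell)+|\ell|_1$. Since
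$\Phi(v,0)=10k$, we have $|\ell^*|_1\leq10k$. Define
\[ \psi(v):=\min_{\ell}\;
\bigl(\Phi(v,\ell)-\Phi(v^*,\ell^*)+2|\ell-\ell^*|_1\bigr), \]
where $\ell$ runs over the vectors pointing to $v$, and let $\ell_v$ attain the
minimum. By the choice of $(v^*,\ell^*)$,
\[ \Phi(v,\ell)-\Phi(v^*,\ell^*)\geq|\ell^*|_1-|\ell|_1\geq-|\ell-\ell^*|_1 . \]
Hence $\psi(v)\geq|\ell_v-\ell^*|_1$. Taking $\ell=\ell^*$ gives $\psi(v^*)=0$.
This proves (1).

For (2), let $e:=\Ldim\CC$ and give each $y\in S$ the mass $2^{-\delta_v(y)}$.
We repeat the following operation for $j=1,\dots,e$. Choose a coordinate $i_j$
that splits the current set $\CC$ into two parts of dimension at least $e-j$.
Choose a bit $b_j$ such that the elements $y\in S$ with $y_{i_j}\neq b_j$ carry
at least half of the total mass. Halve the masses of these elements, and
replace $\CC$ by its part on which the coordinate $i_j$ equals $b_j$. Each
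operation multiplies the total mass by at most $3/4$.

At the end, pick $u$ in the remaining set, so that $u_{i_j}=b_j$ for all $j$.
Let $\ell'$ be the vector pointing to $u$ with
$|\ell'_i|=|(\ell_v)_i|+\#\{j : i_j=i\}$. The triangle inequality for the
weighted Hamming distance gives
\[ \langle\ell',u-y\rangle\geq\delta_v(y)-r+\#\{j : y_{i_j}\neq b_j\}
\qquad(y\in S). \]
Since $10\log(4/3)>4$, it follows that
$\Phi(u,\ell')\leq\Phi(v,\ell_v)+10r-4e$. Moreover
$|\ell'-\ell_v|_1=2\delta_v(u)+e\leq2r+e$. Therefore
\[ \psi(u)\leq\psi(v)+10r-4e+2(2r+e)=\psi(v)+14r-2e. \qedhere \]
\end{proof}

We fix these data for the rest of the paper. Note that a move with pivot $v$ and
reply $u$ increases $\langle\ell_v,a\rangle$ by exactly $\delta_v(u)$. If $S$
has no large star, one pivot is enough.

\begin{proposition}\label{prop:nostar}
If $S$ contains no star of size $m\geq 2$, then
$|A|\leq2|B|\,(3m^7)^{10Dk}$.
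\end{proposition}
\begin{proof}
Use the pivot $v=v^*$ throughout. Then $\ell_v=\ell^*$. For an integer $r\geq0$,
the set $\{u\in S : \delta_v(u)\leq r\}$ has dimension at most $7r$ by
Lemma~\ref{lem:weights}(2), because $\psi\geq0=\psi(v)$. By
Lemma~\ref{lem:star} it has at most $m^{7r}$ elements. In particular
$\delta_v(u)\geq1$ for every reply $u$. Give $u$ the weight
$(3m^7)^{-\delta_v(u)}$. These weights add up to at most $1/2$. Give each final
letter $a+v\in B$ the weight $1/(2|B|)$. Along any path, the numbers
$\delta_v(u)$ add up to at most $D|\ell^*|_1\leq10Dk$. Now apply Kraft's
inequality.
\end{proof}

\subsection{Conclude}

Our main result needs no hypothesis on stars.

\begin{theorem}\label{thm:main}
We have $|A|\leq|B|\cdot2^{O(k^{2-1/(2d)})}$.
\end{theorem}

Here is the plan of the proof, which is given in full in
Section~\ref{sec:multilinear}. When there is a large star near the pivot, we
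take one of its members $u^{(p)}$ as the new pivot. From then on we only use
pivots that differ from the centre at $p$ and agree with it on most of $X$. For
a suitable $p$, few elements of $S$ have this shape. So we can impose only a
small number of such conditions at a time, and we arrive at a pivot near which
no large star satisfies them all.

The difficulty is that replies need not satisfy our conditions. A reply may
differ from the centre on a large subset $X'$ of $X$. By \eqref{eq:move}, such
a move brings the state closer to a face of the box $\{0,\dots,D\}^n$ in
\emph{all} coordinates of $X'$. We then start again with the star restricted to
$X'$. After $D$ restrictions the state lies on the face, and no such reply
exists. It remains to organize the restarts so that their number is polynomial,
rather than exponential, in the number of conditions.

\section{The case of a multilinear divisor}\label{sec:multilinear}

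If $|S|=1$ then $|A|=|B|$, so we assume $k\geq1$. Put
\[ L:=\lceil k^{1/(2d)}\rceil,\qquad T:=(L+1)^d,\qquad M:=15LT^2,\qquad
q:=M\,2^{\lceil k/L\rceil}, \]
and $m_j:=q^{\,d-j}$ for $0\leq j\leq d$.

The algorithm below keeps a state $a$, a pivot $v$ and an ordered list of
records. A \emph{record} of \emph{level} $j\in\{0,\dots,D\}$ consists of a star
$(X,\xi,(u^{(i)})_{i\in X})$ in $S$ of size $m_j$, a \emph{mark} $p\in X$, and a
\emph{clean set} $Y\subset X\setminus\{p\}$. Only the clean set changes while
the record is in the list, and it can only shrink. Let $u\in S$.
\begin{itemize}
\item We say that $u$ \emph{fits} the record if $u_p\neq\xi_p$ and $u$ differs
from $\xi$ in at most $Mm_{j+1}$ coordinates of $X$.
\item We say that $u$ \emph{breaks} the record if $u$ differs from $\xi$ in at
least $m_{j+1}$ coordinates of $Y$.
\item We say that $u$ is \emph{safe} if, for every record in the list,
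$u_p\neq\xi_p$ and $u$ does not break the record.
\end{itemize}
For an integer $r\geq0$ we write $\CC(r)$ for the set of safe $u\in S$ with
$\delta_v(u)\leq r$. It depends on the current pivot and list.

We need two operations. To \emph{switch} to $u\in S$ means to set $v:=u$ and to
remove from the clean set of every record the coordinates at which $u$ differs
from the centre of that record. To \emph{open} a record of level $j$ on a star
of size $m_j$ means the following. Let $U$ be the set of elements of $S$ that
fit all records in the list. Choose the mark $p\in X$ so that as few elements of
$U$ as possible fit the new record. Switch to $u^{(p)}$, and then append the new
record to the list, with clean set $X\setminus\{p\}$.

\begin{alg}\label{alg}
The input is a state $a\in A$. Start with $v:=v^*$ and the empty list.
\begin{enumerate}
\item As long as there is a safe $u$ with $\psi(u)\leq\psi(v)-1$, switch to such
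a $u$.
\item If $\CC(L)$ contains a star of size $m_0$, open a record of level $0$ on
it and go to Step 1.
\item If $a+v\in B$, output $a+v$ as the final letter and stop. Otherwise choose
a reply $u$, output it, and set $a:=a+v-u$. If $u$ breaks no record, repeat
Step~3.
\item Take a record broken by $u$, of level $j$ say. Choose a subset $X'$ of its
clean set, of size $m_{j+1}$, on which $u$ differs from its centre. Delete all
records of level at most $j$. Open a record of level $j+1$ on the restriction
to $X'$ of the star of the broken record. Go to Step 1.
\end{enumerate}
All choices, except the choice of the replies, are made by fixed rules that do
not look at the state.
\end{alg}

Thus the pivot and the list are determined at every moment by the letters output
so far. A \emph{run} is a maximal sequence of consecutive executions of Step 3.
The pivot and the list do not change during a run. The next lemma shows, among
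other things, that Step 4 is well defined.

\begin{lemma}\label{lem:invariants}
The following hold throughout the algorithm.
\begin{enumerate}
\item The levels are non-increasing along the list. Hence Step 4 deletes a final
segment of the list.
\item Every switch is to an element that is safe at that moment. For every
record in the list, the pivot agrees with $\xi$ on $Y$ and differs from $\xi$
at $p$. In particular the pivot is safe.
\item For every record of level $j$ and every $i\in Y$ we have
$|a_i-D\xi_i|\leq D-j$. No reply breaks a record of level $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on time. Part (1) holds because a record of level $j+1$ is
only appended after all records of smaller level have been deleted.

For (2), the switches in Steps 1 and 2 are to safe elements by definition.
Consider Step 4, with a broken record of level $j$. Its star was found in Step 2
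at some earlier time $\tau$ and has since been restricted $j$ times. So it has
been carried by a chain of records of levels $0,1,\dots,j$, each opened in the
step that deleted its predecessor. No record of level greater than $j$ has been
opened since time $\tau$, because that step would have deleted the current
record of the chain and ended the chain. Hence the records that survive the
present deletion were already in the list at time $\tau$, with the same marks
and with clean sets at least as large. All members of the star were safe at time
$\tau$. So they are safe after the deletion, as required.

The second assertion of (2) is true for a record when it is appended, by the
definition of a star. It is preserved by later switches, since these are to
safe elements and update the clean set.

For (3), the inequality is trivial for a new record of level $0$. The pivot
agrees with $\xi$ on $Y$, so by \eqref{eq:move} moves preserve the inequality.
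If a reply breaks a record of level $j$, then after the move we have
$0\leq|a_i-D\xi_i|\leq D-j-1$ for all $i\in X'$. As $X'$ is nonempty, this
forces $j<D$. It also gives the inequality for the new record.
\end{proof}

\begin{lemma}\label{lem:bounds}
The algorithm stops. It opens fewer than $T$ records, and there are at most
$(L+1)^D$ runs. Every pivot satisfies $\psi(v)\leq14LT$.
\end{lemma}
\begin{proof}
Consider the computation up to the $M$-th switch, including the opening that this
switch may belong to. If there are fewer than $M$ switches, consider the whole
computation.

We first show that the list has at most $L$ records in this period. Take a record
of level $j$. By Lemma~\ref{lem:invariants}(2), each switch after its opening
removes fewer than $m_{j+1}$ coordinates from $Y$. Hence
$|X\setminus Y|\leq Mm_{j+1}$, and the pivot fits the record. So the pivot fits
all records in the list.

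Now consider an opening of level $j$. A given element of $U$ fits the new record
for at most $Mm_{j+1}$ of the $m_j$ possible marks. So for the chosen mark at
most
\[ |U|\,\frac{Mm_{j+1}}{m_j}=|U|\,2^{-\lceil k/L\rceil} \]
elements of $U$ fit it. Fitting does not depend on the clean set, and deletions
remove final segments. Therefore, if the list has $e$ records, at most
$2^{k-e\lceil k/L\rceil}$ elements of $S$ fit all of them. The pivot is one of
these, so $e\leq L$.

Let $n_j$ be the number of records of level $j$. The vector
\[ (n_D,\dots,n_1,n_0)\in\{0,\dots,L\}^{d} \]
starts at zero. It increases in the lexicographic order with each opening in
Step 2 and with each execution of Step 4, and does not change otherwise. So
fewer than $T$ records are opened. In the same way $(n_D,\dots,n_1)$ increases
with each execution of Step 4 and does not change otherwise. Every run but the
last is followed by Step 4, so there are at most $(L+1)^D$ runs.

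Apply Lemma~\ref{lem:weights}(2) to a singleton. It shows that the members $u$ of
a star found in Step 2 satisfy $\psi(u)\leq\psi(v)+14L$. Every switch either
decreases $\psi$ or is to a member of a star already found. By induction, once
$N$ stars have been found, the pivot and all members of these stars satisfy
$\psi\leq14LN$. Hence $\psi(v)\leq14LT$.

Since $\psi\geq0$, Step 1 makes at most $14LT$ switches after each opening and
before the next one. It makes none before the first opening, because
$\psi(v^*)=0$. The number of switches is thus at most $(T-1)(1+14LT)<M$. So the
period under consideration is the whole computation. Finally, each run is finite
by \eqref{eq:move}.
\end{proof}

Call a reply \emph{ordinary} if it lies in $\CC(L)$ when it is output, and
\emph{exceptional} otherwise. Put
\[ W:=10Dk+14DT^2 \qquad\text{and}\qquad E:=dT+W/L . \]

\begin{lemma}\label{lem:replies}
The following hold for every input.
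\begin{enumerate}
\item During a run, $|\CC(r)|\leq m_0^{7r}$ for $0\leq r\leq L$. Every ordinary
reply has $\delta_v(u)\geq1$.
\item The sum of $\delta_v(u)$ over all moves is at most $W$.
\item There are at most $E$ exceptional replies.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\CC(r)$ contains the pivot. When a run begins, Step 1 no longer applies,
so Lemma~\ref{lem:weights}(2) gives $\Ldim\CC(r)\leq7r$. Step 2 does not apply
either, so $\CC(r)$ has no star of size $m_0$ for $r\leq L$.
Lemma~\ref{lem:star} now gives the bound in (1). In particular $\CC(0)=\{v\}$,
and a reply is different from $v$.

For (2), consider a run with pivot $v$, and let $\Delta$ be the total change of
the state during this run. Its entries are at most $D$ in absolute value. By
Lemma~\ref{lem:weights}(1), the run contributes
\[ \langle\ell_v,\Delta\rangle\leq\langle\ell^*,\Delta\rangle+D\psi(v) \]
to the sum. The vectors $\Delta$ of all runs add up to a difference of two
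elements of $A$. By Lemma~\ref{lem:bounds}, the total is at most
\[ D|\ell^*|_1+(L+1)^D\cdot D\cdot14LT\leq W . \]

For (3), an exceptional reply has one of three properties. First, it may break a
record. It is then followed by an opening, so this happens fewer than $T$ times.
Second, it may satisfy $u_p=\xi_p$ for some record. While this record is in the
list, all pivots have $v_p=1-\xi_p$. By \eqref{eq:move}, this happens at most
$D$ times for each record, hence at most $DT$ times in all. Third, it may
satisfy $\delta_v(u)>L$. By (2), this happens at most $W/L$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Attach to each $a\in A$ the word output by Algorithm~\ref{alg}. We regard final
letters as symbols distinct from replies, so no word is a prefix of another. The
word determines all pivots, hence all moves and the last state. So it determines
the input $a$.

Give an ordinary reply the weight $(4m_0^7)^{-\delta_v(u)}$, an exceptional reply
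the weight $1/(3|S|)$, and a final letter the weight $1/(3|B|)$. These weights
depend only on the letter and on the preceding letters. By
Lemma~\ref{lem:replies}(1), the weights of the ordinary replies that can follow a
given prefix add up to at most $\sum_{r\geq1}4^{-r}=1/3$. Each of the other two
kinds of letters also contributes at most $1/3$. By Lemma~\ref{lem:replies}(2)
and (3), every word has weight at least
\[ (4m_0^7)^{-W}\,(3|S|)^{-E}\,(3|B|)^{-1}. \]
Kraft's inequality gives
\[ \log\frac{|A|}{|B|}\leq\log3+W\log(4m_0^7)+E\,(k+\log3). \]
We have $k^{1/(2d)}\leq L<L+1\leq3k^{1/(2d)}$, so $T\leq3^d\sqrt{k}$. Hence
\[ W=O(k),\qquad E=O(k^{1-1/(2d)}),\qquad
\log m_0=d\,(\log M+\lceil k/L\rceil)=O(k^{1-1/(2d)}), \]
and the theorem follows.
\end{proof}

We return to polynomials. The following consequence of Ostrowski's theorem on
Newton polytopes is well known, see for instance \cite{BSV}.

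\begin{lemma}\label{lem:vertex}
If $f=gh\neq0$ and $h$ is multilinear, then $\terms{h}\leq\terms{f}$.
\end{lemma}
\begin{proof}
Let $v\in\Supp h$. Choose real numbers $\lambda_i$, linearly independent over
$\Q$, with $\lambda_i>0$ if $v_i=1$ and $\lambda_i<0$ if $v_i=0$. The form
$\langle\lambda,\cdot\rangle$ has the unique maximizer $v$ on $\Supp h$ and a
unique maximizer $a$ on $\Supp g$. So $a+v$ has no other representation, and it
lies in $\Supp f$. For the same reason, different $v$ give different sums.
\end{proof}

\begin{theorem}\label{thm:quotient}
Let $K$ be any field, and let $f=gh$ be a nonzero polynomial in
$K[x_1,\dots,x_n]$ with $s$ terms and degree at most $d$ in each variable. If
$h$ is multilinear, then
\[ \terms{g}\leq s\cdot2^{O((\log\terms{h})^{2-1/(2d)})}
\leq s^{O((\log s)^{1-1/(2d)})} . \]
\end{theorem}
\begin{proof}
Write $g=\sum_\mu\mu\,g_\mu$, where $\mu$ runs over the monomials in the variables
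that do not occur in $h$, and $g_\mu$ involves only variables that occur in $h$.
Then $\terms{g}=\sum_\mu\terms{g_\mu}$ and $s=\sum_\mu\terms{g_\mu h}$. Each
$g_\mu$ has degree at most $D=d-1$ in every variable. For $g_\mu\neq0$, apply
Theorem~\ref{thm:main} to $A=\Supp g_\mu$ and $S=\Supp h$, use
\eqref{eq:unique}, and sum over $\mu$. This proves the first inequality. The
second follows from Lemma~\ref{lem:vertex}, the case $s=1$ being trivial.
\end{proof}

\begin{remark}
If $\Supp h$ contains no star of size $m\geq2$, we may use
Proposition~\ref{prop:nostar} in this proof. We get
$\terms{g}\leq2s\,\terms{h}^{O(\log m)}$, which is polynomial in $s$ for bounded
$m$.
\end{remark}

\section{The case $d=3$}

When $d=3$, neither factor need be multilinear. However, in each variable one of
the two factors has degree at most $1$, and this is enough. We prove a slightly
more general statement. It uses the following result of
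\cite[Theorem~4.1]{BSV}: over any field, a factor of a nonzero polynomial in
$m\geq2$ variables, with at most $s$ terms and degree at most $d$ in each
variable, has at most $s^{O(d^2\log m)}$ terms.

\begin{theorem}\label{thm:general}
Let $K$ be any field, and let $f=gh$ be a nonzero polynomial in
$K[x_1,\dots,x_n]$ with $s$ terms and degree at most $d$ in each variable. Let
$m$ be the number of variables in which both $g$ and $h$ have degree at least
$2$. Then
\[ \terms{g}\leq s^{O((\log s)^{1-1/(2d)}+\log(m+1))} . \]
\end{theorem}
\begin{proof}
We may assume $s\geq2$. Split the variables into three sets. Let $I_1$ consist of
the variables in which $h$ has degree at most $1$. Let $I_2$ consist of the
remaining variables in which $g$ has degree at most $1$. Let $I_3$ consist of the
other $m$ variables.

For $\nu=1,2,3$, view $f$, $g$ and $h$ as polynomials in the variables of
$I_\nu$, over the field of rational functions in all other variables. Then $f$
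still has at most $s$ terms. Let $N_\nu$ be the number of terms of $g$. This is
the cardinality of the projection of $\Supp g$ to the coordinates in $I_\nu$, so
\[ \terms{g}\leq N_1N_2N_3 . \]
For $\nu=1$ the polynomial $h$ is multilinear, and Theorem~\ref{thm:quotient}
bounds $N_1$. For $\nu=2$ the polynomial $g$ is multilinear, so $N_2\leq s$ by
Lemma~\ref{lem:vertex}. Finally, $N_3=1$ if $m=0$, we have $N_3\leq d+1$ if
$m=1$, and $N_3\leq s^{O(\log m)}$ if $m\geq2$ by the result quoted above.
\end{proof}

\begin{corollary}\label{cor:cubic}
Over any field, every factor of a nonzero polynomial with $s$ terms and degree at
most $3$ in each variable has at most $s^{O((\log s)^{5/6})}$ terms. The implied
constant is absolute.
\end{corollary}
\begin{proof}
For $d=3$ we have $m=0$ in Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
The exponent of $k$ in Theorem~\ref{thm:main} cannot be smaller than $1$. Indeed,
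for $A=\{0,\dots,D\}^n$ and $S=\{0,1\}^n$ we have $B=\{0,d\}^n$ and
$|A|=|B|\,(d/2)^k$. We do not know whether the exponent $1$ is correct. If it
is, the proofs above give the sparsity conjecture for $d=3$.
\end{remark}

\begin{remark}
Our argument does not extend as it stands to variables in which both factors
have degree at least $2$. If the pivot takes an intermediate value in some
coordinate, replies can move the state in both directions, and \eqref{eq:move}
fails. The first case that we leave untouched is therefore $d=4$, with $g$ and
$h$ both of degree $2$ in every variable.
\end{remark}

\end{document}
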